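\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\GG}{\Gamma\backslash G}
\newcommand{\qlim}{\text{``}\lim_{R\to\infty}\text{''}\,}

\begin{document}

\title[Segal--Bargmann transform for bundles]{The Segal--Bargmann transform for
vector bundles and sub-Laplacians over locally symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hall and Mitchell proved inversion, isometry and surjectivity theorems for the
Segal--Bargmann transform of functions on a compact quotient
$\Gamma\backslash G/K$, with $G$ complex. We prove such theorems on all of
$L^2(\GG)$, for the hypoelliptic sub-Laplacian and for a family of elliptic
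Laplacians. We also prove them for every homogeneous vector bundle, including
the bundles of differential forms. The weights are elementary, although $G$
need not be complex. On compact quotients of dimension $d$ we determine the
exact regularity needed for pointwise inversion: it holds throughout the
Sobolev space $H^{s,p}$ if and only if $s>d/p$ and $s\geq(d-1)/2$. For
functions in $H^{s,2}$ with $0<s\leq d/2$, the largest possible Hausdorff
dimension of the divergence set is $d-2s$. The last two results apply also to
the original formula of Hall and Mitchell.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Segal--Bargmann transforms}

Let $\Delta\leq0$ be the Laplacian of a real-analytic Riemannian manifold, and
fix $t>0$. For $f\in L^2$, the function $F=e^{t\Delta/2}f$ extends
holomorphically to a complex neighborhood of the manifold. This extension is
the Segal--Bargmann transform of $f$. One would like to recover $f$ from it (an
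inversion formula), to compute $\Vert f\Vert$ from it (an isometry formula), and
to decide which holomorphic functions occur (a surjectivity theorem).

These problems were solved by Segal and Bargmann \cite{Se,Ba} for Euclidean
space, by Hall \cite{H1,H2} for compact groups, and by Stenzel \cite{St} for
compact symmetric spaces. On a symmetric space of the noncompact type, $F$
develops singularities. Kr\"otz, \'Olafsson and Stanton \cite{KOS} deal with
them by applying a pseudodifferential shift operator to the orbital integrals
of $|F|^2$; a matching inversion formula is in \cite{HM4}. Hall and Mitchell
found formulas with explicit weights for spaces of the complex type
\cite{HM1,HM2}, for their compact quotients \cite{HM3}, and, at the cost of
poles in the radius, for odd-dimensional hyperbolic spaces \cite{HM4}. All of
these results concern scalar functions and an elliptic Laplacian.

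\subsection{Compact quotients of the complex type}

On a Euclidean space of dimension $n$, put
$\gamma_t(\xi)=(2\pi t)^{-n/2}e^{-|\xi|^2/2t}$. Following \cite{HM3}, we put a
limit in quotation marks when the quantity concerned is defined for small $R$
and is continued real-analytically to $(0,\infty)$ before the limit is taken.
Let $j^{\mathrm c}$ be the Jacobian of the exponential map of the compact dual
of $G/K$, and let $\rho$ be half the sum of the positive restricted roots,
counted with multiplicity.

\begin{theorem}[Hall--Mitchell \cite{HM3}]\label{hm.thm}
Let $X=\Gamma\backslash G/K$ be a compact manifold of dimension $d$, with $G$
complex semisimple. For $f\in L^2(X)$ and $F=e^{t\Delta/2}f$,
\begin{align}
f(x)&=\qlim e^{t|\rho|^2/2}\int_{|Y|\leq R}F(\exp_xiY)\,
j^{\mathrm c}(Y)^{1/2}\gamma_t(Y)\,dY,\label{hm.inv}\\
\Vert f\Vert^2&=\qlim e^{t|\rho|^2}\int_X\int_{|Y|\leq R}|F(\exp_xiY)|^2\,
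j^{\mathrm c}(2Y)^{1/2}\gamma_{t/2}(Y)\,dY\,dx.\label{hm.isom}
\end{align}
Every holomorphic $F$ on a tube for which the right side of (\ref{hm.isom})
exists and is finite arises in this way. The limit (\ref{hm.inv}) holds in
$L^2$. It holds uniformly if $f$ is in the domain of $\Delta^l$ with
$l>(3d^2-d)/4$.
\end{theorem}

The proof of the last assertion in \cite{HM3} in fact needs only $l>(3d-1)/4$.

\subsection{Vector bundles and the sub-Laplacian}\label{main.sec}

Functions on $X$ are the $K$-invariant part of $L^2(\GG)$. Our first aim is to
treat the rest of this space.

Let $G$ be a connected semisimple group with finite center and no compact
factors, $K$ a maximal compact subgroup, and $\Gamma$ any discrete subgroup. Let
$\fg=\fk+\fp$ be the Cartan decomposition and $d=\dim\fp$. An invariant metric
on $G/K$ comes from an invariant bilinear form on $\fg$. The negative of this
form is an inner product on the compact Lie algebra $\fu=\fk+i\fp$. Let
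$\Delta_\fp$ and $\Delta_\fk$ be the sums of the squares of orthonormal bases of
$\fp$ and $\fk$, acting as left-invariant vector fields. Thus
$\Omega=\Delta_\fp-\Delta_\fk$ is the Casimir operator.

Let $\delta_\fu$ be half the sum of the positive real roots of $\fu$. Let
$J_\fu$ be the invariant entire function on $\fu_{\mathbb C}$ given on a Cartan
subalgebra by
\[
J_\fu(H)=\prod_{\alpha>0}\frac{\sin(\alpha(H)/2)}{\alpha(H)/2}.
\]
Define $\delta_\fk$ and $J_\fk$ in the same way. We consider two settings.

\medskip\noindent\textbf{Setting (A).} Here $\mathcal H=L^2(\GG)$ and
$\Delta=\Delta_\fp+\varepsilon\Delta_\fk$ with $\varepsilon\geq0$. For
$\varepsilon=0$ this is the sub-Laplacian, which is not elliptic. Put
$\kappa=\sqrt{1+\varepsilon}$ and $V=\fu\oplus\fk$. For $\xi=(Z,B)\in V$, put
\[
E(\xi)=e^Ze^{i\kappa B},\qquad J(\xi)=J_\fu(Z)J_\fk(i\kappa B),\qquad
c=|\delta_\fu|^2-\kappa^2|\delta_\fk|^2.
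\]

\noindent\textbf{Setting (B).} Here $\Gamma$ is torsion free and $\tau$ is a
finite-dimensional unitary representation of $K$. The space $\mathcal H$
consists of the $L^2$ sections of the associated bundle over
$X=\Gamma\backslash G/K$. These are the vector-valued $L^2$ functions on $\GG$
with $f(gk)=\tau(k)^{-1}f(g)$. We take $\Delta=\Omega$, put $\kappa=0$, and omit
the variable $B$. Thus $V=\fu$, $E(Z)=e^Z$, $J=J_\fu$ and $c=|\delta_\fu|^2$. On
differential forms, $-\Delta$ is the Hodge Laplacian, by Kuga's lemma. For
irreducible $\tau$, the operator $\Delta$ differs from the connection Laplacian
by a constant.

\medskip
For $Z=A+iY\in\fk+i\fp$, put $Z^*=-A+iY$, and put $(Z,B)^*=(Z^*,B)$. We call
$F\in\mathcal H$ \emph{admissible} if it is an analytic vector for right
translation. When $\GG$ is compact, this just means that $F$ is real-analytic.

\begin{theorem}\label{main.thm}
In either setting, let $f\in\mathcal H$ and $F=e^{t\Delta/2}f$. Then $F$ is
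admissible and the following results hold.

The \textbf{inversion formula}. The integral
\begin{equation}\label{a.def}
A_{t,R}f(g)=e^{ct/2}\int_{|\xi|\leq R}F(gE(\xi))\,J(\xi)\,\gamma_t(\xi)\,d\xi,
\end{equation}
defined for small $R$, extends to an entire function of $R$. As $R\to+\infty$,
$A_{t,R}f\to f$ in $\mathcal H$.

The \textbf{isometry formula}. The integral
\begin{equation}\label{g.def}
G_F(R)=e^{ct}\int_{\GG}\int_{|\xi|\leq R}
\big\langle F(gE(\xi^*)),F(gE(\xi))\big\rangle\,J(2\xi)\,\gamma_{t/2}(\xi)\,d\xi\,dg
\end{equation}
extends to an entire function of $R$, and $G_F(R)\to\Vert f\Vert^2$ as
$R\to+\infty$. In setting (B), for small $R$, it is a weighted Bergman norm on a
tube in $T(X)$:
\begin{equation}\label{bergman}
G_F(R)=\int_X\int_{|Y|<R}\big\langle F(\exp_xiY),W_R(Y)F(\exp_xiY)\big\rangle\,dY\,dx.
\end{equation}
Here $W_R(Y)$ is the positive definite matrix given by (\ref{w.def}).

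The \textbf{surjectivity theorem}. Conversely, let $F$ be any admissible element
of $\mathcal H$. Suppose that $G_F$ extends real-analytically to $(0,\infty)$
and that $\liminf_{R\to\infty}G_F(R)<\infty$. Then $F=e^{t\Delta/2}f$ for a
unique $f\in\mathcal H$.
\end{theorem}

Our second aim is to find the exact smoothness needed for pointwise inversion.
Let $H^{s,p}$ be the Bessel potential space of sections with $s$ derivatives in
$L^p$.

\begin{theorem}\label{point.thm}
Let $X$ be compact. Let $A_{t,R}f$ be the continuation in $R$ of the integral
(\ref{a.def}) in setting (B), or of the integral in (\ref{hm.inv}).
\begin{enumerate}
\item Let $1<p<\infty$ and $s\geq0$. If
\begin{equation}\label{ilin}
s>d/p\qquad\text{and}\qquad s\geq(d-1)/2,
\end{equation}
then $A_{t,R}f\to f$ uniformly for every $f\in H^{s,p}$. If (\ref{ilin}) fails,
then for each $x\in X$ there is an $f\in H^{s,p}$ for which $A_{t,R}f(x)$ is
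unbounded.
\item If $\log(2+|\Delta|)f\in L^2$, then $A_{t,R}f\to f$ almost everywhere. This
part holds also in setting (A), and without compactness.
\item If $f\in H^{s,2}$ and $0<s\leq d/2$, then $\lim_{R\to\infty}A_{t,R}f$ exists
outside a set of Hausdorff dimension at most $d-2s$. For scalar functions this
bound is attained.
\end{enumerate}
\end{theorem}

In particular, the optimal condition in Theorem \ref{hm.thm} is $l>d/4$. On a
compact hyperbolic $3$-manifold, (\ref{hm.inv}) holds uniformly for every
Lipschitz function.

These results have three limitations. First, the weight in (\ref{bergman})
depends on $R$. Proposition \ref{nogo.prop} shows that this cannot be avoided in
general for invariant weights. Second, in setting (A) we do not obtain an
integrand that is pointwise positive. Third, we do not know whether the
logarithm in Theorem \ref{point.thm}(2) can be removed. The corresponding
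question for spherical Fourier integrals is the Lusin conjecture, which is open
in dimensions greater than one; see \cite{BRL}.

\subsection{Remarks on the methods used}

The proof of Theorem \ref{hm.thm} depends on the compact dual of $G/K$ being a
group, where the Laplacian can be intertwined with a Euclidean one. The algebra
$\fu$ belongs to a compact group whatever $G$ is, and its Laplacian is $-\Omega$
on every $K$-type. We therefore cut off in $\fu$ and not in $T_x(X)$. The second
variable $B$ accounts for the difference between $\Delta$ and $\Omega$.

If $\fg$ has a complex structure $\mathsf j$, then
$\{iY+\mathsf jY:Y\in\fp\}$ is an ideal in $\fu$. For $K$-invariant functions
this ideal alone suffices, and the same argument gives (\ref{hm.inv}) and
(\ref{hm.isom}).

The idea of obtaining elementary formulas for a real group from the complex
case is due to Flensted-Jensen \cite{FJ}; see \cite{Sh} for related recent work
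on heat kernels. The passage from partial to global formulas, the holomorphic
change of variable, and the use of positivity in the surjectivity theorem come
from \cite{HM2,HM3}.

The conditions (\ref{ilin}) are those found by Il'in for eigenfunction
expansions \cite{AIN}. Our proof of their sufficiency uses the Fefferman--Stein
decomposition, which Sogge \cite{So} adapted to manifolds. The
Rademacher--Menshov theorem was applied to eigenfunction expansions by Meaney
\cite{Me}.

\section{Set-up}

Let $\pi$ be right translation on $L^2(\GG)$, or on its vector-valued version.
Inner products are conjugate-linear in the first factor. In setting (B), we
normalize $dg$ to agree with $dx$ on $K$-invariant functions. Complex group
elements will always be close to the identity, and are taken in a local complex
group with Lie algebra $\fg_{\mathbb C}$.

The operator $N=1-\Delta_\fp-\Delta_\fk$ is essentially self-adjoint on the
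smooth vectors. These vectors form the intersection of the domains of the powers
of $N$ \cite{Ne}. Since $N$ commutes with $K$, the joint spectral theorem for $N$
and $\Delta_\fk$ defines $\Delta$ as a self-adjoint operator on $\mathcal H$,
bounded above. We put
\[
L=-\Delta-c,\qquad Q=(L+b)^{1/2},
\]
where $b\geq0$ is fixed so that $Q\geq1$.

Fix a basis $X_1,X_2,\ldots$ of $\fg$. A smooth vector $F$ is admissible when,
for some $M$,
\begin{equation}\label{analytic}
\Vert X_{i_1}\cdots X_{i_k}F\Vert\leq M^{k+1}k!\qquad
\text{for all }k\text{ and all }i_1,\ldots,i_k.
\end{equation}
The series $\pi(e^Z)F=\sum Z^kF/k!$ then converges in the space of smooth
vectors, for $Z$ in a ball in $\fg_{\mathbb C}$ that depends only on $M$. Point
evaluations are continuous on smooth vectors. Thus $F(gz):=(\pi(z)F)(g)$ is the
holomorphic extension of $F$. By analytic continuation,
$\pi(z)\pi(w)F=\pi(zw)F$ for $z$ and $w$ near the identity.

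In setting (B), let $x=\Gamma gK$. The notation $F(\exp_xiY)$ stands for
$F(ge^{iY})$. This is the extended section, carried back to $x$ by parallel
transport.

\begin{proposition}\label{extend.prop}
For each $t>0$ there is an $M$ such that $F=e^{t\Delta/2}f$ satisfies
(\ref{analytic}) for all $f$ in the unit ball of $\mathcal H$.
\end{proposition}

\begin{proof}
For smooth $v$ and $Y,Y'\in\fp$, we have
$|\langle v,[Y,Y']v\rangle|\leq2\Vert Yv\Vert\Vert Y'v\Vert$. Since $G$ has no
compact factors, $\fk=[\fp,\fp]$. Hence
\[
|\langle v,Av\rangle|\leq C|A|\,\langle v,-\Delta_\fp v\rangle,\qquad A\in\fk.
\]
Consider the $K$-isotypic subspace with highest weight $\lambda$. Because
$\Delta_\fp$ commutes with $K$, its spectrum there is the same as its spectrum on
the highest weight vectors. Taking $v$ to be such a vector, and $A$ to be dual
to $\lambda$, gives $|\lambda|\leq C(-\Delta_\fp)$ on this subspace.

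On the same subspace, $-\Delta_\fk=|\lambda+\delta_\fk|^2-|\delta_\fk|^2$.
Therefore $N^{1/2}\leq C(1-\Delta_\fp)$ on the joint spectrum. In setting (A) we
have $-\Delta_\fp\leq-\Delta$, and in setting (B) the operator $\Delta_\fk$ is
bounded. In both cases it follows that
\begin{equation}\label{subelliptic}
N^{1/2}\leq CQ^2
\end{equation}
on the joint spectrum in $\mathcal H$.

Thus $F$ is in the domain of $\exp(\eta N^{1/2})$ for some $\eta>0$. By Goodman's
theorem \cite{Go}, the analytic vectors of $N^{1/2}$ are exactly those of $\pi$.
So $F$ is admissible. Finally, the set of $f$ for which (\ref{analytic}) holds
with a given integer $M$ is closed, convex and symmetric. These sets cover
$\mathcal H$, so by Baire's theorem one of them contains a ball about $0$.
Enlarging $M$ finishes the proof.
\end{proof}

\section{The inversion formula}

Let $n=\dim V$. The average of $e^{\sqrt\sigma\,\xi_1}$ over the sphere $|\xi|=r$
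in $V$ is $I(r^2\sigma)$, where
\[
I(z)=\sum_{k\geq0}q_kz^k,\qquad q_k=\frac{\Gamma(n/2)}{4^kk!\,\Gamma(k+n/2)}>0.
\]
The following mean value formula is the basis for all of Theorem
\ref{main.thm}. The parameter $\vartheta$ will be needed in Section
\ref{isom.sec}.

\begin{lemma}\label{mean.lem}
Let $F$ be admissible and let $0\leq\vartheta\leq\kappa$. For small $r$, the
average of
\[
\Psi(\xi)=J(\xi)\,\pi\big(e^{i\vartheta B}e^Ze^{i(\kappa-\vartheta)B}\big)F
\]
over the sphere $|\xi|=r$ is $I(r^2L)F$.
\end{lemma}

\begin{theorem}[Partial Inversion Formula]\label{partial.thm}
For small $R$ we have $A_{t,R}=\alpha_{t,R}(L)$, where
\begin{equation}\label{alpha}
\alpha_{t,R}(\sigma)=e^{-t\sigma/2}\int_{|\xi|\leq R}
e^{\sqrt\sigma\,\xi_1}\gamma_t(\xi)\,d\xi.
\end{equation}
\end{theorem}

\begin{proof}[Proof of Lemma \ref{mean.lem}]
Let $U$ be a compact connected group with Lie algebra $\fu$, and let $\Delta_U$
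be its Laplacian. Let $\Delta_Z$ be the Euclidean Laplacian on $\fu$. For a class
function $\phi$ near the identity, Harish-Chandra's formulas for the radial
parts of these operators \cite[Ch.~II, \S3]{He} give
\[
\Delta_Z\big[J_\fu(Z)\phi(e^Z)\big]
=J_\fu(Z)\,\big((\Delta_U-|\delta_\fu|^2)\phi\big)(e^Z).
\]
We iterate this and evaluate at the origin:
\begin{equation}\label{duflo}
\Delta_Z^k\big[J_\fu(Z)\phi(e^Z)\big]_{Z=0}
=\big((\Delta_U-|\delta_\fu|^2)^k\phi\big)(e).
\end{equation}
Neither side changes when $\phi$ is averaged over conjugation. Hence
(\ref{duflo}) holds for every smooth $\phi$, including vector-valued ones. (It is
a special case of the Duflo isomorphism.) The same identity holds for $\fk$.

On $\phi(u)=\pi(u)F$, the operator $\Delta_U$ acts by replacing $F$ with
$-\Omega F$. Since $\Omega$ is central, (\ref{duflo}) gives
\[
\Delta_Z^k\Psi(0,B)
=J_\fk(i\kappa B)\,\pi(e^{i\kappa B})\,(-\Omega-|\delta_\fu|^2)^kF.
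\]
Now use the identity for $\fk$, with the variable multiplied by $i\kappa$. We get
\[
\Delta_B^l\Delta_Z^k\Psi(0)
=\big(-\kappa^2\Delta_\fk+\kappa^2|\delta_\fk|^2\big)^l
(-\Omega-|\delta_\fu|^2)^kF.
\]
In both settings $\Delta=\Omega+\kappa^2\Delta_\fk$. So the two operators in
parentheses commute and have sum $L$, and $\Delta_\xi^k\Psi(0)=L^kF$.

By Pizzetti's formula, the average of an analytic function $\Psi$ over a small
sphere is the convergent series $\sum q_kr^{2k}\Delta_\xi^k\Psi(0)$. Here this is
$\sum q_kr^{2k}L^kF$. Apply the spectral projections of $L$ for bounded
intervals to the series. This shows that $F$ is in the domain of $I(r^2L)$ and
that the sum is $I(r^2L)F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{partial.thm}]
By Proposition \ref{extend.prop}, the lemma applies for $r$ less than a constant
independent of $f$. Take $\vartheta=0$, integrate in polar coordinates, and use
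$e^{ct/2}F=e^{-tL/2}f$.
\end{proof}

\begin{proof}[Proof of the inversion formula in Theorem \ref{main.thm}]
Rescale the integral in (\ref{alpha}) to the unit ball. This shows that
$\alpha_{t,R}(\sigma)$ is entire in $R$. For complex $R$ with $|R|\leq R_1$, it is
bounded by $C\exp(-t\sigma/2+R_1|\sigma|^{1/2})$. By (\ref{subelliptic}), the map
$R\mapsto\alpha_{t,R}(L)f$ is therefore entire with values in the smooth vectors.
In particular, it is entire at each point $g$.

For real $R>0$, we have $0\leq\alpha_{t,R}(\sigma)\leq1$ if $\sigma\geq0$, and
$|\alpha_{t,R}(\sigma)|\leq e^{-t\sigma/2}$ if $\sigma<0$. Also
$\alpha_{t,R}(\sigma)\to1$ as $R\to\infty$. Since $L$ is bounded below, the
spectral theorem gives $A_{t,R}f\to f$.
\end{proof}

We turn to Theorem \ref{point.thm}. By the partial inversion formula of
\cite{HM3}, the integral in (\ref{hm.inv}) is also $\alpha_{t,R}(L)f$, now with
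$n=d$ and $c=|\rho|^2$. The values of $n$ and $c$ play no role below, so we treat
both formulas together. On a compact $X$ the identity $A_{t,R}=\alpha_{t,R}(L)$
extends to $L^1$ by continuity, since $e^{t\Delta/4}$ maps $L^1$ boundedly to
$L^2$.

Put $a_\Lambda(\nu)=\alpha_{t,t\Lambda}(\nu^2-b)$, so that
$A_{t,t\Lambda}=a_\Lambda(Q)$. Let $S_\Lambda=1_{[0,\Lambda]}(Q)$. For
$\nu,\Lambda\geq1$ we claim that
\begin{equation}\label{cutoff}
|a_\Lambda(\nu)-1_{[0,\Lambda]}(\nu)|+|\partial_\Lambda a_\Lambda(\nu)|
\leq Ce^{-|\nu-\Lambda|}.
\end{equation}
If $\nu^2-b=\mu^2$ with $\mu\geq0$, then $|\mu-\nu|\leq\sqrt b$, and completing the
square gives
\[
a_\Lambda(\nu)=\int_{|\xi|\leq t\Lambda}\gamma_t(\xi-t\mu e_1)\,d\xi.
\]
The center of this Gaussian is at distance $t|\mu-\Lambda|$ from the boundary
sphere. Any ball of radius $r$ meets that sphere in a set of area $O(r^{n-1})$.
These two facts give (\ref{cutoff}). If $\nu^2<b$, then (\ref{cutoff}) follows
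from (\ref{alpha}), because $|e^{\sqrt\sigma\,\xi_1}|=1$.

For part (1) we use three standard facts about an operator $Q^2$ of Laplace
type on a Hermitian bundle over a compact $d$-manifold.
\begin{itemize}
\item The spectral projection of $Q$ for $[k,k+1]$ has norm $O(k^{(d-1)/2})$ from
$L^2$ to $L^\infty$. This follows from the local Weyl law; see \cite{Ho}, and
\cite{LS} for bundles.
\item The kernel of $\cos(rQ)$ is supported within distance $|r|$ of the diagonal.
\item For even $\chi\in C_c^\infty(\mathbb R)$, the operators $\chi(Q/\Lambda)$,
$\Lambda\geq1$, are uniformly bounded on $L^\infty$.
\end{itemize}
Put $\Vert h\Vert_\sharp^2=\sum_{k\geq1}k^{d-1}\sup_{[k,k+1]}|h|^2$. The first fact
and the Cauchy--Schwarz inequality give
\begin{equation}\label{cluster}
\Vert h(Q)u\Vert_\infty\leq C\Vert h\Vert_\sharp\Vert u\Vert_2.
\end{equation}
Suppose that $h$ is an even Schwartz function with $\hat h$ supported in
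$[-r,r]$. Then $h(Q)u(x)$ depends only on the values of $u$ within distance $r$
of $x$. For $p\geq2$, H\"older's inequality gives
\begin{equation}\label{local}
\Vert h(Q)u\Vert_\infty\leq Cr^{d/2-d/p}\Vert h\Vert_\sharp\Vert u\Vert_p.
\end{equation}

\begin{proof}[Proof of Theorem \ref{point.thm}(1)]
Put $s_0=(d-1)/2$.

\emph{Sufficiency.} Under (\ref{ilin}), $H^{s,p}$ embeds in $H^{s_0,q}$ for some
finite $q>d/s_0$. So we may assume that $s=s_0$ and $p>d/s_0>2$. Finite sums of
eigensections are dense in $H^{s_0,p}$, and the convergence is uniform for them.
It therefore suffices to prove
$\Vert a_\Lambda(Q)f\Vert_\infty\leq C\Vert u\Vert_p$ for $\Lambda\geq1$, where
$f=Q^{-s_0}u$.

By (\ref{cutoff}) and (\ref{cluster}),
$\Vert(a_\Lambda(Q)-S_\Lambda)f\Vert_\infty\leq C\Vert u\Vert_2$. Choose a smooth even
$\chi$, supported in $[-1/2,1/2]$ and equal to $1$ near $0$. Then
\[
S_\Lambda f=\chi(Q/\Lambda)f+h(Q)u,\qquad
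h(\nu)=1_{[-\Lambda,\Lambda]}(\nu)\,(1-\chi(\nu/\Lambda))\,|\nu|^{-s_0}.
\]
The first term is bounded by $C\Vert f\Vert_\infty\leq C\Vert u\Vert_p$.

For the second term, choose an even Schwartz function $\psi$ whose Fourier
transform is supported in $[-1,1]$ and equals $1$ near $0$. Put
$\psi_j=2^{-j}\psi(2^{-j}\cdot)$. Away from $\pm\Lambda$, the function $h$ is smooth
and $|h^{(k)}|\leq C_k\Lambda^{-s_0-k}$. All moments of $\psi$ of positive order
vanish. Taylor's formula thus gives, for $1\leq2^j\leq\Lambda$ and every $k$,
\[
|(h-h*\psi_j)(\nu)|\leq
C_k\Lambda^{-s_0}\big(1+2^{-j}\big||\nu|-\Lambda\big|\big)^{-k}.
\]
Hence $\Vert h-h*\psi_j\Vert_\sharp\leq C2^{j/2}$. Also
$\Vert h\Vert_\sharp\leq C\Lambda^{1/2}$. With $2^{m}\leq\Lambda<2^{m+1}$, write
\[
h=(h-h*\psi_0)+\sum_{j=0}^{m-1}(h*\psi_j-h*\psi_{j+1})+h*\psi_{m}.
\]
Apply (\ref{cluster}) to the first term and (\ref{local}) to the others. Since
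$d/p<s_0$, we obtain
\[
\Vert h(Q)u\Vert_\infty\leq C\sum_{j\geq0}2^{j(d/p-s_0)}\Vert u\Vert_p
\leq C\Vert u\Vert_p.
\]

\emph{Necessity.} Fix $x$, and suppose that $A_{t,R}f(x)$ is bounded in $R$ for each
$f\in H^{s,p}$. The uniform boundedness principle gives
\begin{equation}\label{ubp}
|a_\Lambda(Q)f(x)|\leq C\Vert f\Vert_{H^{s,p}}.
\end{equation}
Letting $\Lambda\to\infty$ with $f$ smooth, we see that evaluation at $x$ is bounded
in the norm of $H^{s,p}$. This forces $s>d/p$.

To prove $s\geq s_0$, we test (\ref{ubp}) on a spherical wave. Let $\phi(|Y|)$ be
the average of $e^{i\langle Y,\omega\rangle}$ over $\omega\in S^{d-1}$. Then
\begin{equation}\label{bessel}
|\partial_Y^\beta\phi(\Lambda|Y|)|\leq
C_\beta\Lambda^{|\beta|}(1+\Lambda|Y|)^{-s_0}.
\end{equation}
Let $r$ be the distance from $x$. Take a smooth section $v$, supported in a normal
neighborhood of $x$, with $|v(x)|=1$. Put $u=\phi(\Lambda r)v$.

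Let $j_x$ be the volume density in normal coordinates. The scalar Laplacian
satisfies
\[
(\Delta+\Lambda^2)\phi(\Lambda r)
=\langle\nabla\log j_x,\nabla\phi(\Lambda r)\rangle.
\]
Thus $(Q^2-\Lambda^2)u$ is obtained by applying a fixed first-order operator to
$\phi(\Lambda r)$. By (\ref{bessel}), for each integer $k\geq0$,
\[
\Vert Q^ku\Vert_2+\Lambda^{-1}\Vert Q^k(Q^2-\Lambda^2)u\Vert_2
\leq C_k\Lambda^{k-s_0}.
\]
With $\varphi(\nu)=(1+|\nu-\Lambda|)(1+\nu/\Lambda)^d$, it follows that
$\Vert\varphi(Q)u\Vert_2\leq C\Lambda^{-s_0}$.

For $1\leq T\leq\Lambda/2$, put $w=a_{\Lambda+T}-a_{\Lambda-T}$. By (\ref{cutoff}), $w$
is uniformly bounded, and $|1-w(\nu)|\leq Ce^{-T/2}$ when $|\nu-\Lambda|\leq T/2$.
Hence $\Vert(1-w)/\varphi\Vert_\sharp\leq C\Lambda^{s_0}T^{-1/2}$, and
(\ref{cluster}) gives
\[
|u(x)-w(Q)u(x)|\leq CT^{-1/2}.
\]
Fix $T$ so that the right side is at most $1/4$.

Next let $0\leq\zeta\leq1$ be smooth, equal to $1$ near $x$, and supported in
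$\{r\leq\eta\}$. By (\ref{bessel}),
$\Vert\zeta u\Vert_2\leq C\eta^{1/2}\Lambda^{-s_0}$. By (\ref{cutoff}),
$\Vert w\Vert_\sharp\leq C_T\Lambda^{s_0}$. So we can fix $\zeta$, independent of
$\Lambda$, with $|w(Q)(\zeta u)(x)|\leq1/4$. Then $f=(1-\zeta)u$ satisfies
$|w(Q)f(x)|\geq1/2$.

On the other hand, (\ref{bessel}) and interpolation give
$\Vert f\Vert_{H^{s,p}}\leq C\Lambda^{s-s_0}$. Comparing with (\ref{ubp}) and letting
$\Lambda\to\infty$, we obtain $s\geq s_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{point.thm}(2) and (3)]
Let $m$ be a measure and let $s'\geq0$. Suppose that
\begin{equation}\label{trace}
\Vert u\Vert_{L^2(m)}\leq C\Vert Q^{s'}u\Vert_2
\end{equation}
for all smooth vectors $u\in\mathcal H$, and that $Q^{s'}\log(1+Q)f\in L^2$. We
first show that $A_{t,R}f$ converges $m$-almost everywhere.

The increments $(S_{k+1}-S_k)f$ are orthogonal for the norm on the right side of
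(\ref{trace}). The proof of the Rademacher--Menshov theorem uses only the
resulting bound on sums of consecutive increments. Hence $S_kf$ converges
$m$-almost everywhere. For $k\leq\Lambda\leq k+1$ we have, pointwise,
\[
|a_\Lambda(Q)f-S_kf|\leq D_k:=|a_k(Q)f-S_kf|
+\int_k^{k+1}|\partial_{\Lambda'}a_{\Lambda'}(Q)f|\,d\Lambda'.
\]
By (\ref{trace}), (\ref{cutoff}) and the spectral theorem,
$\sum_k\Vert D_k\Vert_{L^2(m)}^2\leq C\Vert Q^{s'}f\Vert_2^2$. So $D_k\to0$
$m$-almost everywhere, as required.

Taking $s'=0$ and $m$ the volume measure proves (2), since the $L^2$ inversion
formula identifies the limit.

For (3), suppose that the divergence set, which is a Borel set, has dimension
greater than $d-2s$. By Frostman's lemma it carries a probability measure with
$m(B(y,r))\leq Cr^\beta$ for some $\beta>d-2s$. Choose $0<s'<s$ with $\beta>d-2s'$.
The kernel of $Q^{-2s'}$ is $O(\mathrm{dist}^{2s'-d})$, so by Schur's test it
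defines a bounded operator on $L^2(m)$. By duality this gives (\ref{trace}).
Then $A_{t,R}f$ converges $m$-almost everywhere, a contradiction.

To see that the bound is attained, take a compact set $S$ in a coordinate chart
with positive and finite $(d-2s)$-dimensional Hausdorff measure. Such a set has
zero $(s,2)$-capacity. Hence some nonnegative Bessel potential in $H^{s,2}$ is
infinite on $S$ \cite[Chs.~2 and 5]{AH}. Multiply it by a cutoff to obtain $f\geq0$
on $X$. Since $f$ is lower semicontinuous, $e^{\eta\Delta}f(x)\to\infty$ as
$\eta\downarrow0$ for every $x\in S$.

For $0<t'<t$, put $\lambda=1/(2t')-1/(2t)$. Formula (\ref{alpha}) and Fubini's
theorem give
\[
\int_0^\infty2\lambda Re^{-\lambda R^2}A_{t,R}f(x)\,dR
=(t'/t)^{n/2}\,e^{-(t-t')L/2}f(x).
\]
The left side is an average of the values $A_{t,R}f(x)$. Letting $t'\uparrow t$
shows that these values are unbounded for every $x\in S$.
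\end{proof}

\section{The isometry formula}\label{isom.sec}

\subsection{Strategy for the isometry formula}

Formally, $\Vert f\Vert^2=\langle F,e^{-t\Delta}F\rangle$. The inversion formula at
time $2t$ expresses $e^{-t\Delta}$ through complex translations of the second
factor. As in \cite{H2,St,HM3}, we move half of each translation to the first
factor. A new feature is that the translations have a real component along $K$.
This component produces the reflection $\xi^*$ in (\ref{g.def}). For a bundle it
can be absorbed into a matrix weight.

\subsection{The holomorphic change of variable and the partial isometry formula}

Put $(e^Z)^\dagger=e^{-\bar Z}$, where the bar is conjugation of $\fg_{\mathbb C}$
with respect to $\fg$. The map $z\mapsto z^\dagger$ is antiholomorphic and reverses
products.

\begin{lemma}[Holomorphic Change of Variable]\label{change.lem}
If $F$ is admissible and $z,w$ are near the identity, then
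$\langle\pi(z)F,\pi(w)F\rangle=\langle F,\pi(z^\dagger w)F\rangle$.
\end{lemma}

For $(Y,k)$ in a small fixed neighborhood of $(0,e)$ in $\fp\times K$, define
$Z(Y,k)\in\fu$ by $e^{2Z(Y,k)}=e^{2iY}k$. In setting (B), for small $R$, put
\begin{equation}\label{w.def}
W_R(Y)=2^{d-n}e^{ct}j^{\mathrm c}(2Y)\int_{\{k:\,|Z(Y,k)|\leq R\}}
\frac{\tau(k)+\tau(k)^{-1}}{2}\,
\frac{\gamma_{t/2}(Z(Y,k))}{J_\fu(2Z(Y,k))}\,dk.
\end{equation}
Here $dk$ is the Riemannian measure on $K$.

\begin{theorem}[Partial Isometry Formula]\label{pisom.thm}
Let $F$ be admissible, and let $\mu_F$ be its spectral measure for $L$. For small
$R$,
\begin{equation}\label{pisom}
G_F(R)=e^{ct}\int_{|\xi|\leq R}
\left[\int I(4|\xi|^2\sigma)\,d\mu_F(\sigma)\right]\gamma_{t/2}(\xi)\,d\xi.
\end{equation}
In setting (B), formula (\ref{bergman}) also holds for small $R$, and $W_R(Y)$ is
positive definite for $|Y|<R$.
\end{theorem}

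\begin{proof}[Proof of Lemma \ref{change.lem}]
Both sides are antiholomorphic in $z$. They agree for $z\in G$, because $\pi$ is
unitary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pisom.thm}]
We have $E(\xi^*)^\dagger E(\xi)=e^{i\kappa B}e^{2Z}e^{i\kappa B}$. Integrating first
over $\GG$ in (\ref{g.def}) and using Lemma \ref{change.lem}, we get
\begin{equation}\label{moved}
G_F(R)=e^{ct}\int_{|\xi|\leq R}
\big\langle F,\pi(e^{i\kappa B}e^{2Z}e^{i\kappa B})F\big\rangle\,
J(2\xi)\,\gamma_{t/2}(\xi)\,d\xi.
\end{equation}
Lemma \ref{mean.lem}, with $\vartheta=\kappa/2$ and $r=2|\xi|$, now gives
(\ref{pisom}).

In setting (B), we change variables in (\ref{moved}) by $Z=Z(Y,k)$. This map is a
diffeomorphism near $(0,e)$. At the point $e^{2Z}=e^{2iY}k$, the Riemannian measure
of $U$ can be written in two ways:
\[
2^nJ_\fu(2Z)^2\,dZ=2^dj^{\mathrm c}(2Y)\,dY\,dk.
\]
The second expression holds because, locally, $U\to U/K$ is a Riemannian
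submersion with fiber $K$. By Lemma \ref{change.lem} and the equivariance of $F$,
\[
\langle F,\pi(e^{2iY}k)F\rangle
=\int_{\GG}\big\langle F(ge^{iY}),\tau(k)^{-1}F(ge^{iY})\big\rangle\,dg.
\]
The submersion does not increase distances, so $|Y|\leq|Z(Y,k)|$, with equality
at $k=e$. We thus obtain (\ref{bergman}), except that the weight has $\tau(k)^{-1}$
in place of its Hermitian part.

Let $\theta$ be the Cartan involution. Applying $\theta$ to $(e^{2iY}k)^{-1}$ and
conjugating by $k$ gives $e^{2iY}k^{-1}$. Hence
\[
Z(Y,k^{-1})=-\mathrm{Ad}_k\,\theta Z(Y,k).
\]
So $|Z|$ and $J_\fu(2Z)$ are unchanged by $k\mapsto k^{-1}$, and we may replace
$\tau(k)^{-1}$ by its Hermitian part. For small $R$, this part is positive definite
for all $k$ that occur, and $J_\fu(2Z)>0$. If $|Y|<R$, the domain of integration in
(\ref{w.def}) contains a neighborhood of $e$. Thus $W_R(Y)$ is positive definite.
Finally, $W_R(\mathrm{Ad}_kY)=\tau(k)W_R(Y)\tau(k)^{-1}$, so the weight is well
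defined on $T(X)$.
\end{proof}

\subsection{The global isometry formula}

\begin{proof}[Proof of the isometry formula in Theorem \ref{main.thm}]
If $F=e^{t\Delta/2}f$, then $e^{ct}\,d\mu_F=e^{-t\sigma}\,d\mu_f$. After the
substitution $\xi\mapsto\xi/2$, formula (\ref{pisom}) reads
\[
G_F(R)=\langle f,\alpha_{2t,2R}(L)f\rangle.
\]
By the inversion formula at time $2t$, the right side is entire in $R$ and tends
to $\Vert f\Vert^2$. Formula (\ref{bergman}) is part of Theorem \ref{pisom.thm}.
\end{proof}

One might hope to replace $W_R$ by a single invariant weight on $T(X)$, as in
(\ref{hm.isom}). In general this is impossible, whatever value is sought for the
limit.

\begin{proposition}\label{nogo.prop}
Let $X$ be a compact hyperbolic surface. Let $w$ be a continuous function on
$[0,\infty)$ that does not vanish identically near $0$. Then there is an
eigenfunction $F$ for which
\[
\tilde G_F(R)=\int_X\int_{|Y|<R}|F(\exp_xiY)|^2\,w(|Y|)\,dY\,dx
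\]
has no real-analytic extension to $(0,\infty)$.
\end{proposition}

\begin{proof}
Let $F_0$ be constant and let $F_1$ be a nonconstant eigenfunction, both of norm
$1$. Write $\Delta F_1=\ell(\ell+1)F_1$. Since $\ell(\ell+1)<0$, $\ell$ is not an
integer. The average of $F_1$ over a circle of radius $r$ is $P_\ell(\cosh r)$ times
its value at the center, where $P_\ell$ is the Legendre function. Continuing to
$r=2iR$ and using Lemma \ref{change.lem}, we find
\[
\tilde G_{F_1}'(R)=P_\ell(\cos2R)\,\tilde G_{F_0}'(R)
\]
for small $R$. If both functions extended, then $P_\ell(\cos2R)$ would be
meromorphic at $R=\pi/2$. But $P_\ell$ has a logarithmic singularity at $-1$.
\end{proof}

\subsection{The surjectivity theorem}

\begin{proof}[Proof of the surjectivity assertion in Theorem \ref{main.thm}]
Write $\mu_F=\mu_-+\mu_+$, where $\mu_-$ is carried by $[-b,0)$ and $\mu_+$ by
$[0,\infty)$. Let $G_F=G_-+G_+$ be the corresponding decomposition of
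(\ref{pisom}). The function $G_-$ is entire. It is bounded on $(0,\infty)$, since
$|I(z)|\leq1$ for $z\leq0$. Hence $G_+$ extends real-analytically to $(0,\infty)$,
and $\liminf G_+<\infty$.

For small $R$, we have
\[
G_+'(R)=CR^{n-1}e^{-R^2/t}\sum_{k\geq0}q_k(2R)^{2k}\int\sigma^k\,d\mu_+(\sigma),
\]
with $C>0$. The power series has nonnegative coefficients, and it continues
analytically along the whole positive axis. By Pringsheim's theorem, its radius
of convergence is infinite. Thus the extension of $G_+$ is given for all $R>0$ by
(\ref{pisom}), with $\mu_+$ in place of $\mu_F$. Monotone convergence gives
\[
\lim_{R\to\infty}G_+(R)=e^{ct}\int e^{t\sigma}\,d\mu_+(\sigma).
\]
This integral is therefore finite, which says that $F$ is in the domain of
$e^{-t\Delta/2}$. The required element is $f=e^{-t\Delta/2}F$. It is unique because
$e^{t\Delta/2}$ is injective.
\end{proof}

\end{document}
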